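\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Positivity and convergence in relative error]{Positivity and convergence in relative error for nonlocal filtration equations with rough kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider nonnegative integrable solutions of
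\[\partial_tu+\cL\varphi(u)=0\]
in $\RR^N$, where the kernel of $\cL$ is symmetric, measurable and comparable to $|x-y|^{-N-\sigma}$. For every continuous, strictly increasing $\varphi$, degenerate or singular, solutions are positive until they vanish identically.

If $\varphi'(s)\asymp s^{m-1}$ with $m>(N-\sigma)_+/N$, there is a unique fundamental solution of each mass. We obtain matching upper and lower bounds for it and show that it attracts every solution with that mass, in $L^1$ and uniformly in the whole space. We then characterize the initial data for which the convergence is uniform in relative error.

When the kernel and the nonlinearity are asymptotic to powers, the same conclusions hold with the Barenblatt solution. The characterization seems to be new even for $\partial_tu+(-\Delta)^{\sigma/2}u^m=0$, $m\ne1$.
\end{abstract}

\maketitle

\section{Introduction and main results}

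\subsection{Goal.}

This paper deals with lower bounds, upper bounds and large-time behaviour for nonnegative weak solutions of
\begin{equation}\label{P}\tag{P}
\begin{cases}
\partial_tu+\cL\varphi(u)=0,& x\in\RR^N,\ t>0,\\
u(\cdot,0)=u_0,& 0\le u_0\in L^1(\RR^N).
\end{cases}
\end{equation}
Formally, $\cL f(x)=\mathrm{P.V.}\int(f(x)-f(y))J(x,y)\,dy$. All we ask of the measurable kernel is that, for some $\sigma\in(0,2)$ and $\Lambda\ge1$,
\begin{equation}\label{HJ}\tag{H$_J$}
J(x,y)=J(y,x),\qquad \Lambda^{-1}\le|x-y|^{N+\sigma}J(x,y)\le\Lambda .
\end{equation}
The nonlinearity satisfies
\begin{equation}\label{Hphi}\tag{H$_\varphi$}
\varphi\in C([0,\infty))\ \text{ is strictly increasing},\qquad\varphi(0)=0 .
\end{equation}
These are standing hypotheses. For the sharp bounds and the large-time behaviour we add
\begin{equation}\label{Hm}\tag{H$_m$}
\varphi\in C^1((0,\infty)),\qquad \Lambda^{-1}\le s^{1-m}\varphi'(s)\le\Lambda,\qquad m>m_c:=\frac{(N-\sigma)_+}{N},
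\end{equation}
which covers fast, linear and slow diffusion. We then write
\[\nu=\frac1{N(m-1)+\sigma},\qquad\alpha=N\nu .\]

De Pablo, Quir\'os and Ruiz-Cases \cite{PQRC} studied \eqref{P} when $\varphi^{1+A}$ is concave for some $A>0$ and the kernel has the further symmetry $J(x,x+z)=J(x,x-z)$. They proved positivity, with a lower bound of order $R^{-cR^{\sigma/2}}$ in large balls $B_R$. For $m_c<m<1$, with $J$ and $\varphi'$ asymptotic to powers, they proved convergence to the Barenblatt solution in $L^1$ and uniformly in balls of radius of order $t^\nu$. They left open positivity for degenerate nonlinearities and uniform convergence in the whole space. They also pointed out that the latter would still give no profile outside those balls. We settle these three questions, without concavity and without the extra symmetry. We also describe the large-time behaviour when $J$ and $\varphi'$ are only comparable to powers.

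\subsection{Main results.}

The first result requires nothing beyond the standing hypotheses.

\begin{Theorem}[Positivity]\label{T1}
There is $c=c(N,\sigma,\Lambda)>0$ such that, for every weak solution of \eqref{P}, every ball $B_R(x_0)$ and all $0<t_1<t_2$,
\begin{equation}\label{pos}
\essinf_{B_R(x_0)}\varphi(u(t_2))\ge c\min\big\{R^\sigma\mathsf T,\ \varphi\big(c(t_2-t_1)\mathsf T\big)\big\},
\end{equation}
where
\[\mathsf T=\inf_{t_1\le t\le t_2}\int_{\RR^N}\frac{\varphi(u(y,t))}{(R+|y-x_0|)^{N+\sigma}}\,dy .\]
In particular, for each $t>0$, either $u(t)\equiv0$ or $u(t)$ is locally bounded away from zero.
\end{Theorem}

Under \eqref{Hm} we determine the size of the solution everywhere. Put $\jp x=1+|x|$, $m_1=N/(N+\sigma)$ and
\[
b(x)=\begin{cases}
\jp x^{-N-\sigma},& m>m_1,\\
\jp x^{-N-\sigma}\,(1+\sigma\log\jp x)^{1/(1-m)},& m=m_1,\\
\jp x^{-\sigma/(1-m)},& m_c<m<m_1,
\end{cases}
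\qquad \cB(x,t)=t^{-\alpha}b(xt^{-\nu}).
\]
The diffusion length at height $b(x)$ is of the order of
\[r(x)=c_0\,b(x)^{(m-1)/\sigma},\]
where $c_0\in(0,1/4]$ is fixed so small that $r$ is $\frac14$-Lipschitz. The relevant condition on the datum is
\begin{equation}\label{tail}\tag{T}
\|u_0\|_*:=\sup_{x\in\RR^N}\frac1{b(x)}\fint_{B_{r(x)}(x)}u_0<\infty .
\end{equation}
It does not depend on the choice of $c_0$, and it holds if $u_0$ has compact support or $u_0\le Cb$. For $m<m_1$ it is equivalent to $\int_{|x|>R}u_0=O(R^{N-\sigma/(1-m)})$. For $m=1$ the balls have a fixed radius, and for $m>1$ they shrink as $|x|\to\infty$.

\begin{Theorem}[Global Harnack principle]\label{T2}
Assume \eqref{Hm}. Let $u$ be a weak solution with $u_0\not\equiv0$, and let $t_0>0$. Then $u$ is continuous for $t>0$, and there is $c>0$ such that $u\ge c\,\cB$ in $\RR^N\times[t_0,\infty)$. Moreover, the following are equivalent:
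\begin{itemize}
\item[(a)] $u_0$ satisfies \eqref{tail};
\item[(b)] $u(t_1)\le Cb$ for some $t_1>0$ and some $C$;
\item[(c)] $u\le C\cB$ in $\RR^N\times[t_0,\infty)$ for some $C$.
\end{itemize}
\end{Theorem}

A \emph{fundamental solution} of mass $M>0$ is a function $\Gamma$ such that $\Gamma(\cdot,\cdot+\tau)$ is a weak solution of mass $M$ for every $\tau>0$, and $\int_{|x|>\rho}\Gamma(t)\to0$ as $t\to0$ for every $\rho>0$.

\begin{Theorem}[Asymptotic behaviour]\label{T3}
Assume \eqref{Hm} and let $M>0$. There is a unique fundamental solution $\Gamma_M$ of mass $M$, and $\Gamma_M\asymp\cB$ in $\RR^N\times(0,\infty)$. If $u$ is a weak solution with $\int u_0=M$, then
\begin{equation}\label{abs}
\|u(t)-\Gamma_M(t)\|_{L^1(\RR^N)}+t^\alpha\|u(t)-\Gamma_M(t)\|_{L^\infty(\RR^N)}\to0\quad\text{as }t\to\infty .
\end{equation}
Furthermore,
\begin{equation}\label{rel}
\lim_{t\to\infty}\ \sup_{x\in\RR^N}\Big|\frac{u(x,t)}{\Gamma_M(x,t)}-1\Big|=0
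\end{equation}
if and only if $u_0$ satisfies \eqref{tail}.
\end{Theorem}

When the limits considered in \cite{PQRC} exist, the profile is self-similar.

\begin{Theorem}[Convergence to the Barenblatt solution]\label{T4}
Assume \eqref{Hm} and
\begin{equation}\label{lim}
\lim_{|x-y|\to\infty}|x-y|^{N+\sigma}J(x,y)=c_1,\qquad\lim_{s\to0^+}s^{1-m}\varphi'(s)=c_2 .
\end{equation}
Let $U_M$ be the fundamental solution of mass $M$ of $\partial_tU+\frac{c_1c_2}{m}\cL_\infty U^m=0$, where $\cL_\infty$ is the multiple of $(-\Delta)^{\sigma/2}$ with kernel $|x-y|^{-N-\sigma}$. Let $u$ be a weak solution of \eqref{P} with $\int u_0=M>0$. Then \eqref{abs} holds with $U_M$ in place of $\Gamma_M$, and
\[\lim_{t\to\infty}\ \sup_{x\in\RR^N}\Big|\frac{u(x,t)}{U_M(x,t)}-1\Big|=0\]
if and only if $u_0$ satisfies \eqref{tail}.
\end{Theorem}

\begin{Remark}
\emph{(i)} For a bounded solution we may change $\varphi$ above $\|u\|_\infty$. It is then enough that $\varphi\in C^1((0,\infty))$, $\varphi'>0$, and that the bounds in \eqref{Hm} hold near $s=0$. Thus Theorem~\ref{T4} contains \cite[Theorem 1.2]{PQRC}.

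\noindent\emph{(ii)} The proof shows that $U_M(x,1)/b(x)$ has a positive limit at infinity. In particular, $U_M(x,1)\sim C|x|^{-N-\sigma}(\log|x|)^{1/(1-m)}$ if $m=m_1$. The constant is computed in Subsection~\ref{S:bar}.

\noindent\emph{(iii)} Unlike the weak Harnack inequality in \cite{PQRC}, estimate \eqref{pos} involves an interval of times. It also applies when $\varphi(s)=s^m$ with $m\le m_c$, but we do not claim that the decay it gives is optimal there. We do not obtain rates of convergence.
\end{Remark}

\subsection{Outline of the proofs.}

Under \eqref{HJ}, $\cL$ need not map smooth functions to bounded ones. We therefore construct compactly supported cut-off functions $\Phi$, adapted to $J$, with $\cL\Phi$ bounded. Our barriers are made from them. The second tool is Kato's inequality, in which we keep a nonnegative term that is usually discarded. This term measures the gap between two functions away from their contact set.

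For positivity, the gap term acts as a source. We compare the solution with an implicit time discretization of the Dirichlet problem with that source. Summing the scheme twice in time gives an elliptic inequality in which no regularity of $\varphi$ is needed.

The same term makes the $L^1$ distance between two solutions of equal mass drop by a definite amount in every dyadic time interval, unless it is already small. This gives uniqueness of $\Gamma_M$ and \eqref{abs}, with no limit equation. The relative error in the outer region is controlled by a Gronwall argument for local averages, combined with a time shift if $m\le m_1$. Under \eqref{lim}, a last barrier identifies the constant in the tail.

\subsection{Precedents.}

The basic theory for rough kernels is due to de Pablo, Quir\'os and Rodr\'iguez \cite{PQR}, who also proved uniform convergence to $U_M$ for $m\ge1$ and radial convolution kernels. V\'azquez \cite{V14} constructed $U_M$, proved that it attracts the solutions of its own equation, and found the threshold $m_1$ for its tail. Measure data for the fractional Laplacian are further studied in \cite{GMP,RC}.

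Positivity for the fractional Laplacian is proved in \cite{PQRV,BV14}, and for equations of porous medium type in domains in \cite{BFR,BFV}. For measurable kernels and power nonlinearities there is now a local theory. It includes continuity estimates \cite{KLP,Li}, and integral Harnack inequalities and expansion of positivity in the fast diffusion range \cite{CDS,SSY}.

For the local fast diffusion equation, the global Harnack principle goes back to \cite{V03,BV06}. Bonforte and Simonov \cite{BS} characterized the data for which it and the convergence in relative error hold. Their result is the model for ours, and \eqref{tail} has the form of their condition when $m<m_1$. V\'azquez obtained convergence in relative error for the fractional heat equation \cite{V18}, and two-sided bounds for the fractional $p$-Laplacian with compactly supported data \cite{V21}. We know of no such characterization for a nonlinear nonlocal equation.

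Several ideas in the proofs are borrowed. Cut-off functions with bounded Laplacian are obtained from obstacle problems in \cite{GM}. The gap term is a variational form of the touching argument in \cite{Sil}, and its use for the $L^1$ distance is in the spirit of Doeblin's argument for Markov chains. The doubling of the time variable follows \cite{Otto}, the comparison with an implicit scheme is modelled on \cite{CL}, the estimates for local averages on \cite{BCP,HP}, and the perturbed test function on \cite{Ev}.

\section{Preliminaries}

Unless otherwise indicated, $c$ and $C$ depend only on $N,\sigma,\Lambda$ and $m$. We always write $w=\varphi(u)$ and $\beta=\varphi^{-1}$.

\subsection{On the operator.}

Let
\[\cE(f,g)=\frac12\iint(f(x)-f(y))(g(x)-g(y))J(x,y)\,dxdy,\qquad\cE(f)=\cE(f,f).\]
Given $\psi$ with $\cE(\psi)<\infty$, we say that $\cL\psi=f$ in an open set $\Omega$ if $\cE(\psi,\zeta)=\int f\zeta$ for all $\zeta\in H^{\sigma/2}\cap L^1$ vanishing outside $\Omega$. By a theorem of Chen and Kumagai \cite[Theorem 1.1]{CK} and scaling, the sub-Markovian semigroup $P_t=e^{-t\cL}$ has a kernel satisfying
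\begin{equation}\label{HK}
p_t(x,y)\asymp t\,(t^{1/\sigma}+|x-y|)^{-N-\sigma},
\end{equation}
with constants depending only on $N,\sigma,\Lambda$. The next lemma is proved in the Appendix.

\begin{Lemma}[Cut-off functions]\label{cut}
For every ball $B_R(x_0)$ there is $\Phi\in H^{\sigma/2}(\RR^N)$ such that
\[\one_{B_R(x_0)}\le\Phi\le\one_{B_{2R}(x_0)},\qquad|\cL\Phi(x)|\le\frac{CR^N}{(R+|x-x_0|)^{N+\sigma}}.\]
Moreover, $\cL\Phi(x)\le-cR^N|x-x_0|^{-N-\sigma}$ if $|x-x_0|\ge3R$.
\end{Lemma}

We call $\Phi$ the \emph{cut-off of} $B_R(x_0)$, and write $\Phi_R$ if $x_0=0$. Since $\|P_t\Phi_R-\Phi_R\|_\infty\le CtR^{-\sigma}$, we have $P_t1=1$.

The gap term mentioned in the Introduction is
\[\cR[f](x)=\int_{\RR^N}f_+(y)J(x,y)\,dy\in[0,\infty].\]
If $\ell\ge0$ and $|B_\rho|=2\mu$, then \eqref{HJ} gives
\begin{equation}\label{gap}
|\{f<\ell\}\cap B_\rho(x)|\le\mu\quad\Longrightarrow\quad\cR[f](x)\ge c\,\ell\,\mu^{-\sigma/N}.
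\end{equation}

\subsection{On the concept of solution.}

A \emph{weak solution} of \eqref{P} is a function $0\le u\in C([0,\infty);L^1(\RR^N))$ such that $u(0)=u_0$, $\cE(w)\in L^1_{\rm loc}(0,\infty)$ and
\begin{equation}\label{weak}
\int(u(t_2)-u(t_1))\zeta=-\int_{t_1}^{t_2}\cE(w,\zeta)\,dt,\qquad0<t_1<t_2,
\end{equation}
for all $\zeta\in C_c^\infty(\RR^N)$. By density, \eqref{weak} holds for $\zeta\in H^{\sigma/2}\cap L^\infty$. A weak solution exists whenever $0\le u_0\in L^1\cap L^\infty$ \cite[Theorem 1.1]{PQR}.

Let $I\subset(0,\infty)$ be a compact interval and $\Omega$ an open set. Consider a finite sum $\psi(x,t)=\sum a_i(t)\zeta_i(x)$, where $a_i\in C^1(I)$, and $\zeta_i$ is bounded, has finite energy and satisfies $\cL\zeta_i\in L^\infty(\Omega)$. We call $\psi$ an upper (sign $+$) or lower (sign $-$) \emph{barrier} for $u$ if:
\begin{itemize}
\item $\psi=\varphi(v)$ in $\Omega\times I$, where $v\ge0$ is $C^1$ in $t$ and $v,\partial_tv$ are bounded;
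\item either $\Omega$ is bounded, or the sign is $+$ and $\inf v>0$;
\item $\pm(w(y,t)-\psi(y,s))\le0$ for a.e.\ $y\notin\Omega$ and all $t,s\in I$ with $|t-s|$ small.
\end{itemize}
The following lemma is also proved in the Appendix. Derivatives are understood in the sense of distributions.

\begin{Lemma}[Kato inequalities]\label{kato}
Let $u,\tilde u$ be weak solutions of the same equation.
\begin{itemize}
\item[(i)] If $\psi$ is a barrier independent of time, then
\[\frac d{dt}\int_\Omega(\pm(u-v))_+\le-\int_{\Omega\cap\{\pm(u-v)>0\}}\big(\pm\cL\psi+\cR[\pm(\psi-w)]\big).\]
\item[(ii)] If $\psi$ is a barrier and
\begin{equation}\label{bar}
\pm(\partial_tv+\cL\psi)+\cR[\pm(\psi-w)]\ge0\quad\text{a.e.\ in }\Omega\times I,
\end{equation}
then $\int_\Omega(\pm(u-v))_+$ is nonincreasing in $I$.
\item[(iii)] We have
\[\frac d{dt}\int(u-\tilde u)_+\le-\int_{\{u>\tilde u\}}\cR[\tilde w-w].\]
In particular, ordered data give ordered solutions.
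\item[(iv)] Let $u,\tilde u$ be bounded for $t\ge t_1>0$, and let $\Phi$ be a cut-off. Then, for $t>t_1$,
\[\frac d{dt}\int(u-\tilde u)_+\Phi\le\int(w-\tilde w)_+|\cL\Phi|,\qquad\int_{t_1}^t\cE(w)\le\|w(t_1)\|_\infty\|u(t_1)\|_1 .\]
\end{itemize}
\end{Lemma}

An equation satisfying \eqref{HJ} and \eqref{Hm} with the given $\Lambda$ and $m$ is called \emph{admissible}. If $u$ solves one, then
\begin{equation}\label{scal}
\lambda^{-1}u(x_0+\rho x,\lambda^{1-m}\rho^\sigma t),\qquad\lambda,\rho>0,
\end{equation}
solves the admissible equation with kernel $\rho^{N+\sigma}J(x_0+\rho x,x_0+\rho y)$ and nonlinearity $\lambda^{-m}\varphi(\lambda s)$. This allows us to normalize the mass. A particular case is the mass-preserving scaling
\[u_k(x,t)=k^\alpha u(k^\nu x,kt),\]
which leaves $\cB$ invariant. We denote by $w_k$ the corresponding nonlinear term.

\subsection{On the smoothing effect.}

The next estimates are well known for smoother kernels \cite{PQRV,PQR,PQRC}. We include a short proof under our hypotheses.

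\begin{Lemma}\label{smooth}
Assume \eqref{Hm}, and let $M=\int u_0$ and $\vartheta=\min\{1,\sigma\nu\}$. Then $\|u(t)\|_\infty\le CM^{\sigma\nu}t^{-\alpha}$ and $\int u(t)=M$ for all $t>0$. If $M\le1$, then
\begin{equation}\label{tight}
\int_{|x|>2R}u(t)\le\int_{|x|>R}u_0+C(tR^{-1/\nu})^\vartheta .
\end{equation}
\end{Lemma}

\begin{proof}
By Lemma~\ref{kato}(iii) with $\tilde u=0$, $\int u(t)\le M$. For a constant $h>0$ we have $|\{u(t)>h/2\}|\le2M/h$, so \eqref{gap} gives
\[\cR[\varphi(h)-w]\ge cM^{-\sigma/N}h^{m+\sigma/N}.\]
Since $m+\sigma/N=1+1/\alpha$, the function $v=CM^{\sigma\nu}(t+\delta)^{-\alpha}$ satisfies \eqref{bar} in $\RR^N$, with sign $+$, if $C$ is large. Hence $\int(u(t)-v(t))_+\le\int(u_0-v(0))_+$, which tends to $0$ as $\delta\to0$. This proves the bound.

Let $\Phi$ be the cut-off of $B_R(x_0)$. Approximating $w$ by $(w-\eps)_+$ shows that $\cE(w,\Phi)=\int w\,\cL\Phi$. Therefore
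\begin{equation}\label{flux}
\Big|\int(u(t)-u_0)\Phi\Big|\le CR^N\int_0^t\!\!\int\frac{w(y,s)}{(R+|y-x_0|)^{N+\sigma}}\,dyds .
\end{equation}
By scaling we may assume $M\le1$. If $m\le1$, H\"older's inequality bounds the right-hand side by $CtR^{-1/\nu}$. If $m>1$, then $\int w(s)\le Cs^{\sigma\nu-1}$, and the bound is $Ct^{\sigma\nu}R^{-\sigma}$. Letting $R\to\infty$ gives conservation of mass, and \eqref{tight} follows.
\end{proof}

\subsection{On the profile.}

The function $b$ is radially nonincreasing, and $b(y)\asymp b(x)$ whenever $\jp y\asymp\jp x$. We write $b(R)$ for its value on $|x|=R$. Put
\[\gamma=\begin{cases}N+\sigma,&m\ge m_1,\\ \sigma/(1-m),&m\le m_1,\end{cases}
\qquad p=\nu(\gamma-N)=\begin{cases}\sigma\nu,&m\ge m_1,\\ 1/(1-m),&m\le m_1.\end{cases}\]
Direct computation gives the following facts.
\begin{itemize}
\item[(b1)] The function $\jp x^{-\sigma}b(x)^{m-1}\le1$ is radially nonincreasing. It equals $1$ if $m<m_1$, and tends to $0$ at infinity otherwise.
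\item[(b2)] For $R\ge1$, $\int_{B_R}b^m\asymp R^{N+\sigma}b(R)$. This tends to infinity exactly when $m\le m_1$.
\item[(b3)] As $|x|\to\infty$, $\cB(x,t)/b(x)\to t^p$, locally uniformly in $t>0$.
\end{itemize}
For $0\le\eps<1$ we also use the truncations
\[b_\eps=\max\{b,\eps\},\qquad r_\eps=c_0b_\eps^{(m-1)/\sigma},\qquad\|f\|_\eps=\sup_x\frac1{b_\eps(x)}\fint_{B_{r_\eps(x)}(x)}f .\]
The function $r_\eps$ is $\frac14$-Lipschitz, $r_\eps(x)\le\jp x/4$, and $|B_{r_\eps}|\,b_\eps=c\,b_\eps^{1/(\sigma\nu)}$.

\begin{Lemma}\label{prof}
Let $f\ge0$. The following hold with constants independent of $\eps$ and $n$.
\begin{itemize}
\item[(a)] If $r_\eps(x)\le\rho\le\jp x/2$, then $\fint_{B_\rho(x)}f\le Cb_\eps(x)\|f\|_\eps$. Also $\|f\|_\eps\le C\|f\|_*$.
\item[(b)] If $\fint_{B_{r_\eps(y)}(y)}f\le Kb_\eps(y)^m$ for every $y$, then
\[\int\frac{f(y)\,dy}{(r_\eps(x)+|x-y|)^{N+\sigma}}\le CKb_\eps(x).\]
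\item[(c)] For $\lambda\ge1$, $\|\lambda^Nf(\lambda\,\cdot)\|_*\le C(\|f\|_*+\|f\|_1)$.
\item[(d)] The function $g_n=\sum_{j=0}^nb(2^j)^m\Phi_{2^j}$ satisfies $g_n\le Cb^m$ and $|\cL g_n|\le Cb$ in $\RR^N$, and $g_n\ge cb^m$ in $B_{2^n}$. If $m\ge m_1$, there is $R_1$ such that $\cL g_n\le-cb$ for $R_1<|x|<2^{n+2}$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) The first claim follows by covering, since $b_\eps$ and $r_\eps$ are comparable to constants in $B_{\jp x/2}(x)$. If $m\ge1$, then $r_\eps\ge r$, and the second claim follows from the first. If $m<1$, it follows from $r_\eps\le r$ and $r^Nb\le r_\eps^Nb_\eps$.

(b) Let $\omega(y)=(r_\eps(x)+|x-y|)^{-N-\sigma}$. Since $r_\eps$ is $\frac14$-Lipschitz, $\omega(z)\le C\omega(y)$ for $z\in B_{r_\eps(y)}(y)$, and $\int\one_{\{|z-y|<r_\eps(y)\}}r_\eps(y)^{-N}dy\ge c$ for every $z$. By Fubini's theorem, $\int f\omega\le CK\int b_\eps^m\omega$. Now
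\[b_\eps(y)^m\le Cb_\eps(x)^m+b(y)^m\one_{\{2|y|<|x|-1\}}.\]
The first term contributes $Cb_\eps(x)^mr_\eps(x)^{-\sigma}=Cb_\eps(x)$. The second contributes at most $Cb(x)$, by (b2).

(c) For $|x|\le1$ use $\|f\|_1$. For $|x|>1$, (b1) gives $r(\lambda x)\le\lambda r(x)\le\jp{\lambda x}/2$. By (a), the average in question is at most $C\lambda^Nb(\lambda x)\|f\|_*\le Cb(x)\|f\|_*$.

(d) The bounds on $g_n$ hold because $b(2^j)$ decays geometrically. By Lemma~\ref{cut}, the terms with $3\cdot2^j>|x|$ contribute at most $Cb(x)^m\jp x^{-\sigma}$ to $|\cL g_n(x)|$. Each of the other terms is negative and comparable to $-b(2^j)^m2^{jN}|x|^{-N-\sigma}$. By (b2), their sum is at least $-Cb(x)$, and at most $-cb(x)$ if $3\le|x|<2^{n+2}$. We conclude using (b1).
\end{proof}

\subsection{On the regularity of solutions.}

We only need the linear theory, in the form of \cite[Theorem 1.1]{Liao} with exponent $2$. It says that bounded local weak solutions of $\partial_tf+\cL_tf=0$, where the kernel of $\cL_t$ is measurable and satisfies \eqref{HJ} for every $t$, obey interior H\"older estimates. These depend only on the constants in \eqref{HJ} and on the global bound for $f$.

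\begin{Lemma}\label{hold}
Assume \eqref{Hm}. Let $0<t_1<t_2<t_3$, and suppose that for $t\in[t_1,t_3]$
\[K^{-1}\le u(t)\le K\ \text{ in }B_1,\qquad\int w(y,t)\jp y^{-N-\sigma}dy\le K .\]
Then $u$ is H\"older continuous in $B_{1/2}\times[t_2,t_3]$, with exponent and norm controlled by $K$ and $t_2-t_1$.
\end{Lemma}

\begin{proof}
Let $f=u$ in $B_1$ and $f=\pm H$ in $D_\pm=\{|y|\ge1,\ \pm y_1>0\}$. For $x,y\in B_1$ with $u(x,t)\ne u(y,t)$ put
\[J_t(x,y)=J(x,y)\,\frac{w(x,t)-w(y,t)}{u(x,t)-u(y,t)} .\]
For $x\in B_{3/4}$ and $y\in D_\pm$ put $J_t(x,y)=J_t(y,x)=a_\pm(x,t)|x-y|^{-N-\sigma}$. Here $a_-=1$, and $a_+$ is determined by
\[\int_{|y|\ge1}(f(x,t)-f(y,t))J_t(x,y)\,dy=\int_{|y|\ge1}(w(x,t)-w(y,t))J(x,y)\,dy .\]
The right-hand side is bounded in terms of $K$, so $a_+\asymp1$ if $H=H(K)$ is large. Elsewhere let $J_t=J$. Then $J_t$ satisfies \eqref{HJ} with a constant depending on $K$, and $\partial_tf+\cL_tf=0$ in $B_{3/4}\times(t_1,t_3]$. The linear estimate applies.
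\end{proof}

\section{Positivity of solutions}

We first prove Theorem~\ref{T1}. Under \eqref{Hm} we then sharpen it and obtain the matching upper bound.

\subsection{From the parabolic problem to an elliptic inequality.}

\begin{proof}[Proof of Theorem~\ref{T1}]
The number $\mathsf T$ is finite, because $\cE(w(t))<\infty$ for a.e.\ $t$, and we may assume that it is positive. Put $\Omega=B_{2R}(x_0)$, $\tau=t_2-t_1$ and $f=\eps\mathsf T$, with $\eps=\eps(N,\sigma,\Lambda)$ to be chosen. Let $n$ be a multiple of $8$ and $h=\tau/(2n)$.

\smallskip
\noindent\textsc{The scheme.} Let $v_0=0$. For $1\le j\le n$, let $z_j=\varphi(v_j)\in H^{\sigma/2}$ vanish outside $\Omega$ and solve
\begin{equation}\label{scheme}
v_j+h\cL z_j=v_{j-1}+hf\quad\text{in }\Omega .
\end{equation}
To construct it, extend $\beta$ from $[0,\varphi(\tau f)]$ to an increasing function on $\RR$ with linear growth, and minimize the associated convex functional. Testing with positive parts gives, by induction,
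\[0\le v_{j-1}\le v_j\le jhf\le\tau f/2 .\]
Hence $\cL z_j$ is bounded in $\Omega$, and $\cL z_j\le f$ there. For $\ell>0$ it follows that
\[f\int(z_j-\ell)_+\ge\cE(z_j,(z_j-\ell)_+)\ge\ell\int_\Omega(z_j-\ell)_+\int_{\Omega^c}J\,dydx\ge c\ell R^{-\sigma}\int(z_j-\ell)_+ .\]
Thus $z_j\le CR^\sigma f$.

\smallskip
\noindent\textsc{Comparison with $u$.} For $x\in\Omega$ and $t\in[t_1,t_2]$,
\[\cR[w-z_j](x)\ge c\int\frac{w(y,t)-z_j(y)}{(R+|y-x_0|)^{N+\sigma}}\,dy\ge c(\mathsf T-Cf)\ge f,\]
once $\eps$ is fixed small enough. Let $Y_j(t)=\int_\Omega(v_j-u(t))_+$. By Lemma~\ref{kato}(i) and \eqref{scheme},
\[Y_j'\le\int_{\Omega\cap\{v_j>u\}}(\cL z_j-f)=-\frac1h\int_{\Omega\cap\{v_j>u\}}(v_j-v_{j-1})\le-\frac{Y_j-Y_{j-1}}h .\]
Since $Y_0=0$ and $Y_j(t_1)\le2^jhf|\Omega|$, induction on $j$ gives $Y_j(t)\le2^jhf|\Omega|e^{-(t-t_1)/(2h)}$. In particular,
\begin{equation}\label{Yn}
\int_\Omega(v_n-u(t_2))_+\le\tau f|\Omega|\,(2/e)^n .
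\end{equation}

\smallskip
\noindent\textsc{A lower bound independent of $n$.} Define
\[\bar v=\frac1n\sum_{j=1}^nv_j,\qquad\bar z=\frac2{n(n+1)}\sum_{j=1}^n(n+1-j)z_j\le z_n .\]
Summing \eqref{scheme} twice gives
\[\cL\bar z=f-\frac{2\bar v}{(n+1)h}\ge f-\frac{4\bar v}\tau\quad\text{in }\Omega .\]
The indices $j\ge7n/8$ carry at least $1/64$ of the weight in $\bar z$. Hence, at a point where $\bar z<\ell:=\varphi(\tau f/16)/64$, we have $v_{7n/8}<\tau f/16$. At such a point $\bar v\le\tau f/16+\frac18\cdot\frac{\tau f}2=\tau f/8$, so $\cL\bar z\ge f/2$.

Let $\Phi$ be the cut-off of $B_R(x_0)$ and $\delta=\min\{\ell,cR^\sigma f\}$, with $c$ so small that $\delta\cL\Phi\le f/4$. Then
\[0\le\cE(\delta\Phi-\bar z,(\delta\Phi-\bar z)_+)\le-\frac f4\int(\delta\Phi-\bar z)_+ .\]
Therefore $z_n\ge\bar z\ge\delta$ in $B_R(x_0)$. Letting $n\to\infty$ in \eqref{Yn} gives $w(t_2)\ge\delta$ there, which is \eqref{pos}.

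Finally, if $u(t_2)\not\equiv0$, then $\mathsf T>0$ for $t_1$ close to $t_2$, by continuity in $L^1$ and Fatou's lemma.
\end{proof}

\subsection{The sharp lower bound.}

From now on we assume \eqref{Hm}.

\begin{Proposition}\label{lower}
Let $\mu,t>0$ and $\rho=(\mu^{m-1}t)^\nu$. If $\int_{B_\rho(x_0)}u_0\ge\mu$, then
\[u(x,t)\ge c\,\mu\rho^{-N}b\Big(\frac{x-x_0}\rho\Big)\quad\text{for a.e.\ }x\in\RR^N .\]
\end{Proposition}

\begin{proof}
By \eqref{scal} we may take $x_0=0$ and $\mu=\rho=t=1$. Let $\tilde u\le u$ be a solution whose datum is bounded, is supported in $B_1$ and has mass $1/2$. By Lemma~\ref{smooth} there is $R_0$ such that, for $t\in[1/4,1]$, $\int_{B_{R_0}}\tilde u(t)\ge1/4$ and $\tilde u(t)\le C$. Hence $\int_{B_{R_0}}w(t)\ge c$ for those times. Theorem~\ref{T1}, applied in the balls $B_R$, $R\ge1$, gives
\begin{equation}\label{first}
u(x,t)\ge c\min\{\jp x^{-N/m},\jp x^{-N-\sigma}\},\qquad 1/2\le t\le1 .
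\end{equation}
If $m>m_1$, this is the claim. For every $m$, it proves the proposition in the ball $B_\rho(x_0)$.

Let $m<m_1$. Given $R>1$, apply this partial result at time $1$ with the smaller mass $\mu=R^{-1/(\nu(1-m))}$, for which $\rho=R$. We get $u(1)\ge c\mu R^{-N}=cR^{-\sigma/(1-m)}$ in $B_R$, as required.

Let $m=m_1$. With $g_n$ and $R_1$ as in Lemma~\ref{prof}(d), take
\[\Omega=\{R_1<|x|<2^{n+2}\},\qquad\psi=a(t)^mg_n,\qquad a(t)=\eta\,(t-\tfrac12)^{1/(1-m)} .\]
If $\eta$ is small, independently of $n$, then \eqref{first} shows that $\psi$ is a lower barrier in $[t_1,1]$ for every $t_1\in(1/2,1)$. Moreover, in $\Omega$,
\[\partial_tv+\cL\psi\le Ca'g_n^{1/m}-ca^mb\le(C\eta^{1-m}-c)\,a^mb\le0 .\]
Since $v\to0$ as $t\downarrow1/2$, Lemma~\ref{kato}(ii) gives $w(1)\ge\eta^m2^{-m/(1-m)}g_n$. Now let $n\to\infty$.
\end{proof}

\subsection{The sharp upper bound.}

\begin{Proposition}\label{upper}
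Let $\|u_0\|_*\le A$. There are $t_*\in(0,1]$ and $K$, depending on $A$, such that $u(x,t)\le Kt^{-\alpha}b(x)$ for $0<t\le t_*$.
\end{Proposition}

\begin{proof}
Fix $\eps\in(0,1)$. The function $t\mapsto\|u(t)\|_\eps$ is finite and continuous, since $u$ is continuous in $L^1$ and $r_\eps^Nb_\eps$ is bounded below. Let $A_1=C_1A$, with $C_1$ large, and let $[0,t_\eps]\subset[0,1]$ be the largest interval in which $\|u(t)\|_\eps\le A_1$.

\smallskip
\noindent\textsc{From averages to pointwise bounds.} Choose $n$ with $b(2^n)\le\eps$, and let $g=\eps^m+g_n$. Then $g\asymp b_\eps^m$ and $|\cL g|\le Cb_\eps$. For $\delta\in(0,1)$ take
\[\psi=a(t)^mg,\qquad a(t)=K_1(t+\delta)^{-\alpha},\qquad\Omega=\RR^N .\]
By \eqref{Hm}, $v\asymp ab_\eps$ and
\[|\partial_tv|+|\cL\psi|\le C(|a'|+a^m)b_\eps\le C\big(K_1^{-1/\alpha}+K_1^{-\sigma/N}\big)a^{m+\sigma/N}b_\eps,\qquad t\le1 .\]
For $t\le t_\eps$, Chebyshev's inequality shows that $\{w>\psi/2\}\cap B_{r_\eps(x)}(x)$ has measure at most $CA_1r_\eps(x)^N/a$. If $K_1/A_1$ is large, we may apply \eqref{gap} in a ball contained in $B_{r_\eps(x)}(x)$, and get
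\[\cR[\psi-w]\ge c\,a^mb_\eps^m\,(a/A_1)^{\sigma/N}r_\eps^{-\sigma}\ge cA_1^{-\sigma/N}a^{m+\sigma/N}b_\eps .\]
Thus \eqref{bar} holds if $K_1=K_1(A_1)$ is large. Since $\int(u_0-v(0))_+\to0$ as $\delta\to0$, we obtain
\begin{equation}\label{ptw}
u(x,t)\le CK_1t^{-\alpha}b_\eps(x),\qquad0<t\le t_\eps .
\end{equation}

\smallskip
\noindent\textsc{Propagation of the averages.} For $t\le t_\eps$,
\[\fint_{B_{r_\eps(y)}(y)}w(t)\le C(A_1)\,t^{\vartheta-1}b_\eps(y)^m .\]
This follows from Jensen's inequality if $m\le1$, and from $u^m=u^{m-1}u$ and \eqref{ptw} if $m>1$. We use \eqref{flux} for the ball $B_{r_\eps(x)}(x)$, together with Lemma~\ref{prof}(a),(b), and find
\[\|u(t)\|_\eps\le C_2A+C(A_1)\,t^\vartheta,\qquad t\le t_\eps,\]
where $C_2$ does not depend on $C_1$. If $C_1\ge2C_2$, then $t_\eps\ge t_*(A)>0$ for every $\eps$. Let $\eps\to0$ in \eqref{ptw}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
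Let $x_0$ be a Lebesgue point with $u_0(x_0)>0$. For small $\rho_0$ we have $\int_{B_{\rho_0}(x_0)}u_0\ge\mu:=\frac12u_0(x_0)|B_{\rho_0}|$. The time $t$ at which $(\mu^{m-1}t)^\nu=\rho_0$ is a fixed multiple of $\rho_0^\sigma$, so it is less than $t_0$ if $\rho_0$ is small. Proposition~\ref{lower} then applies for all $t\ge t_0$ and gives $u\ge c\,\cB$. Continuity follows from Lemmas~\ref{smooth} and~\ref{hold}.

Assume (a). By Lemma~\ref{prof}(c), $\|u_k(0)\|_*$ is bounded for $k\ge1$. By Proposition~\ref{upper}, $u_k(t_*)\le Cb$ for all $k\ge1$, which means that $u\le C\cB$ for $t\ge t_*$. The proposition also covers $t_0\le t\le t_*$. Hence (c) holds, with a constant that depends on the solution only through a bound for $\|u_0\|_*+\|u_0\|_1$. Clearly (c) implies (b).

Assume (b). Given $x$ and $\lambda>0$, let $\rho=(t_1\lambda^{m-1})^{1/\sigma}$. Proposition~\ref{lower} with $\mu=\lambda\rho^N$ shows that
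\[\int_{B_\rho(x)}u_0\ge\lambda\rho^N\quad\Longrightarrow\quad u(x,t_1)\ge c\lambda .\]
The conclusion is false for $\lambda=Kb(x)$ if $K$ is large, independently of $x$. Hence $\int_{B_\rho(x)}u_0<Kb(x)\rho^N$, where $\rho$ is a fixed multiple of $r(x)$. A covering argument gives (a).
\end{proof}

\section{Asymptotic behaviour}

Throughout this section $M=1$, which by \eqref{scal} is no restriction.

\subsection{The fundamental solution.}

We need a compactness result and a strict form of the $L^1$ contraction.

\begin{Lemma}\label{comp}
Let $u_n$ be unit mass solutions of admissible equations with data $(J_n,\varphi_n)$. Assume that $\int_{|x|>\rho}u_n(0)\to0$ for every $\rho>0$. Then a subsequence converges in $C([t_1,t_2];L^1\cap L^\infty)$ for all $0<t_1<t_2$. If $J_n\to J$ a.e.\ and $\varphi_n\to\varphi$ locally uniformly, with $(J,\varphi)$ admissible, the limit is a fundamental solution for $(J,\varphi)$.
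\end{Lemma}

\begin{proof}
For $t\ge t_1/2$ and large $n$, Proposition~\ref{lower} and Lemma~\ref{smooth} give $c\,\cB\le u_n\le Ct^{-\alpha}$. By Lemma~\ref{hold} the sequence is locally equicontinuous. By \eqref{tight}, $\int_{|x|>R}u_n(t)\to0$ as $R\to\infty$, uniformly in $n$ and $t\le t_2$.

It remains to show that $u_n$ is uniformly small at infinity. Let $K$ bound all the $w_n$ for $t\ge t_1/2$. Let $a\ge0$ be smooth, with $a(t_1/2)=1$ and $a=0$ in $[t_1,t_2]$. Take $\psi=\eps+K\Phi_R+Ka(t)$, with $R\ge1$ and $\Phi_R$ adapted to $J_n$. Then $\partial_tv+\cL_n\psi$ is bounded independently of $n$ and $R$. Also $\psi-w_n\ge\eps/2$ outside $\{|x|>R,\ w_n>\eps/2\}$, a set whose measure tends to $0$ uniformly as $R\to\infty$. By \eqref{gap}, \eqref{bar} holds for large $R$. Hence $w_n\le\eps$ for $|x|>2R$ and $t\in[t_1,t_2]$, and compactness follows.

By Lemma~\ref{kato}(iv), the quotients $(w_n(x,t)-w_n(y,t))|x-y|^{-(N+\sigma)/2}$ are bounded in $L^2(\RR^{2N}\times(t_1,t_2))$. They converge pointwise, and hence weakly. For $\zeta\in C_c^\infty$, the functions $(\zeta(x)-\zeta(y))|x-y|^{(N+\sigma)/2}J_n$ converge strongly in $L^2(\RR^{2N})$. So \eqref{weak} passes to the limit. By \eqref{tight}, the limit has mass at most $C(tR^{-1/\nu})^\vartheta$ outside $B_{2R}$, so it is a fundamental solution.
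\end{proof}

\begin{Lemma}\label{contr}
For every $\delta>0$ there is $t_\delta$ with the following property. If $u,\tilde u$ are unit mass solutions of the same admissible equation and $\int_{|x|>1}(u_0+\tilde u_0)\le\delta$, then $\|u(t)-\tilde u(t)\|_1\le6\delta$ for $t\ge t_\delta$.
\end{Lemma}

\begin{proof}
The function $D(t)=\int(u-\tilde u)_+=\int(\tilde u-u)_+\le1$ is nonincreasing. By Lemma~\ref{smooth} there is $R=R(\delta)$ such that, for $k\ge1$ and $t\in[1,2]$,
\[u_k,\tilde u_k\le C,\qquad\int_{|x|>R}(u_k+\tilde u_k)\le2\delta .\]
Suppose that $D(2k)>3\delta$. Then both $\int_{B_R}(u_k-\tilde u_k)_+$ and $\int_{B_R}(\tilde u_k-u_k)_+$ are at least $\delta$ for $t\in[1,2]$. The first bound gives $|\{u_k>\tilde u_k\}\cap B_R|\ge c\delta$. Since $(\tilde w_k-w_k)_+\ge c(\tilde u_k-u_k)_+^{\max\{m,1\}}$, the second gives $\cR[\tilde w_k-w_k]\ge c(\delta)>0$ in $B_R$. By Lemma~\ref{kato}(iii),
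\[D(2k)\le D(k)-c'(\delta),\qquad c'(\delta)>0 .\]
Consequently $D(2^n)\le3\delta$ as soon as $n>1/c'(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}, first part]
\textsc{Uniqueness.} Let $\Gamma,\tilde\Gamma$ be fundamental solutions, and let $\delta,\rho>0$. Choose $\tau\le\rho$ such that $\int_{|x|>\rho}(\Gamma+\tilde\Gamma)(\tau)\le\delta$. After a time shift and a rescaling, Lemma~\ref{contr} gives $\|\Gamma(t)-\tilde\Gamma(t)\|_1\le6\delta$ for $t\ge\rho+\rho^{1/\nu}t_\delta$. Let $\rho\to0$ and then $\delta\to0$.

\smallskip
\noindent\textsc{Existence and bounds.} Apply Lemma~\ref{comp} to the solutions with data $|B_{1/n}|^{-1}\one_{B_{1/n}}$. These data are bounded in $\|\cdot\|_*$. By Proposition~\ref{lower} and the proof of Theorem~\ref{T2}, the limit satisfies $cb\le\Gamma_1(1)\le Cb$, with the same constants for all admissible equations. For every $k>0$, $(\Gamma_1)_k$ is the fundamental solution of an admissible equation. Hence $\Gamma_1\asymp\cB$.

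\smallskip
\noindent\textsc{Convergence.} Let $\tilde u=\Gamma_1(\cdot,\cdot+1)$. The data of $u_k$ and $\tilde u_k$ concentrate at the origin as $k\to\infty$. Apply Lemma~\ref{contr} to $u_k,\tilde u_k$ for one large $k$. Since $\delta$ is arbitrary, $\|u(t)-\tilde u(t)\|_1\to0$. By Lemma~\ref{comp},
\begin{equation}\label{bulk}
u_k-\tilde u_k\to0\quad\text{in }C([t_1,t_2];L^1\cap L^\infty),\qquad0<t_1<t_2 .
\end{equation}
The same lemma shows that $\tilde u_k(1)-(\Gamma_1)_k(1)=\tilde u_k(1)-\tilde u_k(1-1/k)\to0$ in $L^1\cap L^\infty$. Undoing the scaling gives \eqref{abs}.
\end{proof}

\subsection{Convergence in relative error.}

\begin{proof}[Proof of Theorem~\ref{T3}, second part]
If \eqref{rel} holds, then $u(t)\le2\Gamma_1(t)$ for some $t$, and Theorem~\ref{T2} gives \eqref{tail}.

Assume \eqref{tail}, and keep $\tilde u=\Gamma_1(\cdot,\cdot+1)$. Constants may now depend on $u_0$. By Theorem~\ref{T2},
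\begin{equation}\label{ghp}
u_k\asymp\tilde u_k\asymp\cB\quad\text{for }t\ge1/k .
\end{equation}
By \eqref{scal}, Lemma~\ref{prof}(b) and Lemma~\ref{hold}, the functions
\begin{equation}\label{equi}
(y,t)\mapsto\frac{u_k(x+r(x)y,t)}{b(x)},\qquad(y,t)\mapsto\frac{\tilde u_k(x+r(x)y,t)}{b(x)}
\end{equation}
are H\"older continuous in $B_{1/2}\times[1/2,2]$, uniformly in $x\in\RR^N$ and $k\ge4$.

\smallskip
\noindent\textsc{An integral inequality.} Take $\tau=0$ if $m>m_1$, and any $\tau\in(0,1)$ if $m\le m_1$. For $0<t\le1$ define
\[d_k(t)=(u_k(t)-\tilde u_k(t+\tau))_+,\qquad Z_k(t)=(w_k(t)-\tilde w_k(t+\tau))_+,\]
\[\theta(t)=\limsup_{k\to\infty,\ |x|\to\infty}\frac1{b(x)}\fint_{B_{r(x)}(x)}d_k(t).\]
By \eqref{ghp} and (b3), $\theta(t)\le Ct^p$. Lemma~\ref{kato}(iv), with the cut-off of $B_{r(x)}(x)$, gives for $0<t_1<t\le1$
\begin{equation}\label{loc}
\fint_{B_{r(x)}(x)}d_k(t)\le C\fint_{B_{2r(x)}(x)}d_k(t_1)+C\int_{t_1}^t\!\int\frac{Z_k(y,s)\,dyds}{(r(x)+|x-y|)^{N+\sigma}} .
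\end{equation}
We divide by $b(x)$ and take the upper limit. By covering, the first term on the right gives at most $C\theta(t_1)$.

Fix $s$, and split the inner integral at $|y|=R$, with $R$ large. The part $|y|\le R$, divided by $b(x)$, is at most
\[\frac{C}{|x|^{N+\sigma}b(x)}\int_{B_R}Z_k(s)\]
for large $|x|$. This tends to $0$, by (b2) if $m\le m_1$ and by \eqref{bulk} if $m>m_1$. At a point with $|y|>R$ and $d_k(y,s)>0$, \eqref{ghp} and (b3) give
\[cs^pb(y)\le\tilde u_k(y,s+\tau)<u_k(y,s)\le Cs^pb(y).\]
Hence $Z_k\le Cs^{p(m-1)}b^{m-1}d_k$ for $|y|>R$. By Lemma~\ref{prof}(b), the upper limit of this part, divided by $b(x)$, is at most $Cs^{p(m-1)}\theta(s)$ after letting $R\to\infty$.

By \eqref{ghp} and Lemma~\ref{prof}(b), the inner integral divided by $b(x)$ is bounded for $s\in[t_1,1]$ and $k\ge1/t_1$. Fatou's lemma therefore yields
\[\theta(t)\le C\theta(t_1)+C\int_{t_1}^ts^{p(m-1)}\theta(s)\,ds,\]
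with $C$ independent of $t_1$.

\smallskip
\noindent\textsc{Conclusion.} If $m>m_1$, then $p(m-1)>-1$. Gronwall's lemma gives $\theta(1)\le Ct_1^p$ for every $t_1$, so $\theta(1)=0$. If $m\le m_1$, take $t_1$ much smaller than $\tau$. By \eqref{ghp} and (b3), $u_k(x,t_1)<\tilde u_k(x,t_1+\tau)$ for large $k$ and $|x|$. Thus $\theta(t_1)=0$, and again $\theta(1)=0$.

The equicontinuity of \eqref{equi} turns this into a pointwise statement and allows us to let $\tau\to0$. Since we may exchange $u$ and $\tilde u$, we obtain
\[\lim_{k\to\infty,\ |x|\to\infty}\frac{|u_k(x,1)-\tilde u_k(x,1)|}{b(x)}=0 .\]
Together with \eqref{bulk}, this gives $\|(u_k(1)-\tilde u_k(1))/b\|_\infty\to0$. Using \eqref{equi} once more, we replace $\tilde u_k(1)$ by $\tilde u_k(1-1/k)=(\Gamma_1)_k(1)\asymp b$. This is \eqref{rel}.
\end{proof}

\subsection{Identifying the Barenblatt solution.}\label{S:bar}

Assume \eqref{lim}. Multiplying $J$ and $\varphi$ by constants and changing the unit of time, we may take $c_1=1$ and $c_2=m$. By uniqueness, $U_1(x,t)=t^{-\alpha}F(xt^{-\nu})$. This is the solution constructed in \cite{V14}, and $F\asymp b$ by Theorem~\ref{T3}. The rescaled kernels and nonlinearities converge to $|x-y|^{-N-\sigma}$ and $s^m$. Hence Lemma~\ref{comp} and uniqueness give
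\begin{equation}\label{bulkB}
u_k\to U_1\quad\text{in }C([t_1,t_2];L^1\cap L^\infty),\qquad0<t_1<t_2 .
\end{equation}

To describe the tail, define for $\Theta>0$
\[\kappa(\Theta)=\begin{cases}
\int F^m,&m>m_1,\\[2pt]
|\mathbb S^{N-1}|\,\Theta^m/(N+\sigma),&m=m_1,\\[2pt]
\kappa_0\Theta^m,&m<m_1 .
\end{cases}\]
In the last case $0<m\gamma<N$ and $m\gamma+\sigma=\gamma$, and $\kappa_0\in\RR$ is defined by $\cL_\infty|x|^{-m\gamma}=-\kappa_0|x|^{-\gamma}$ for $x\ne0$.

\begin{Proposition}\label{const}
Assume \eqref{tail}. As $k\to\infty$ and $|x|\to\infty$, $u_k(x,1)/b(x)$ tends to the unique positive root $\Theta_*$ of $p\Theta=\kappa(\Theta)$.
\end{Proposition}

\begin{proof}
Let $\Theta^+$ and $\Theta^-$ be the upper and lower limits. They are positive and finite by Theorem~\ref{T2}. It suffices to prove that
\[p\Theta^+\le\kappa(\Theta^+),\qquad p\Theta^-\ge\kappa(\Theta^-).\]
The first inequality forces $\kappa_0>0$ when $m<m_1$, and the two together give $\Theta^+\le\Theta_*\le\Theta^-$. Fix a sign, write $\Theta=\Theta^\pm$, and suppose for contradiction that
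\begin{equation}\label{absurd}
\pm(p\Theta-\kappa(\Theta))>0 .
\end{equation}

\smallskip
\noindent\textsc{Rescaling.} Take $k_n\to\infty$ and $R_n=|x_n|\to\infty$ such that $u_{k_n}(x_n,1)/b(x_n)\to\Theta$ and $x_n/R_n\to e$. Put
\[V_n(x,t)=\frac{u_{k_n}(R_nx,t)}{b(x_n)},\qquad W_n(x,t)=\frac{w_{k_n}(R_nx,t)}{b(x_n)^m}=\varphi_n(V_n).\]
Then $\partial_tV_n+\eps_n\cL_nW_n=0$, where $(J_n,\varphi_n)$ is admissible and $\eps_n=b(x_n)^{m-1}R_n^{-\sigma}$. By (b1), $\eps_n\to1$ if $m<m_1$, and $\eps_n\to0$ otherwise. By \eqref{lim}, $|x-y|^{N+\sigma}J_n\to1$ uniformly away from the diagonal, and $\varphi_n\to s^m$ in $C^1_{\rm loc}(0,\infty)$. Lemma~\ref{kato} applies to this equation with $\cL$ and $\cR$ multiplied by $\eps_n$.

From now on $t\in[1/2,1]$, and all limits are uniform in $t$. Since $u_k(x,t)=t^{-\alpha}u_{kt}(xt^{-\nu},1)$, the definition of $\Theta$ and (b3) give
\begin{equation}\label{side}
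\pm\big(u_k(x,t)-\Theta t^pb(x)\big)\le o(1)\,b(x)\quad\text{as }k,|x|\to\infty .
\end{equation}
Let $V=\Theta t^p|x|^{-\gamma}$. It follows that $\pm(W_n-V^m)\le o(1)$, locally uniformly in $x\ne0$.

\smallskip
\noindent\textsc{The far field.} Let $D=B_{1/2}(e)$ and $\Omega=B_{1/8}(e)$. We claim that, uniformly in $x\in\Omega$,
\begin{equation}\label{far}
\pm\Big(\eps_n\int_{D^c}W_n(y,t)J_n(x,y)\,dy-E(x,t)\Big)\le o(1),
\end{equation}
where
\[E(x,t)=\begin{cases}\int_{D^c}V(y,t)^m|x-y|^{-N-\sigma}dy,&m<m_1,\\[2pt]
\kappa(\Theta)\,t^{p-1}|x|^{-\gamma},&m\ge m_1 .\end{cases}\]
If $m<m_1$, this follows from \eqref{side} and the integrable bound $W_n\le C|y|^{-m\gamma}$.

Let $m\ge m_1$, and fix a small $\eta>0$. The region $|y|\ge\eta$ contributes $O(\eps_n)$. For $|y|<\eta$ we have $J_n(x,y)=(1+O(\eta)+o(1))|x|^{-N-\sigma}$, and
\[\eps_n\int_{B_\eta}W_n=\frac1{R_n^{N+\sigma}b(x_n)}\int_{B_{\eta R_n}}w_{k_n}.\]
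If $m>m_1$, this tends to $\int U_1(t)^m=t^{p-1}\int F^m$, by \eqref{bulkB} and the bound $w_k\le Cb^m\in L^1$. If $m=m_1$, we use \eqref{side}, the fact that $w_k=(1+o(1))u_k^m$, the identity $pm=p-1$, and
\[\int_{B_{\eta R}}b^m\sim\frac{|\mathbb S^{N-1}|}{N+\sigma}\,R^{N+\sigma}b(R)\to\infty\quad\text{as }R\to\infty .\]
In both cases \eqref{far} follows on letting $\eta\to0$.

\smallskip
\noindent\textsc{A perturbed test function.} Take $\xi\in C_c^\infty(\RR^N)$ with $\xi=|x|^{-m\gamma}$ in $B_{3/4}(e)$, and let $\xi_n=(I+\cL_n)^{-1}(\xi+\cL_\infty\xi)$. Then $\xi_n$ is bounded uniformly in $n$, and $\cL_n\xi_n-\cL_\infty\xi=\xi-\xi_n$. Moreover,
\[\|\xi_n-\xi\|_2^2+\cE_n(\xi_n-\xi)=(\cE_\infty-\cE_n)(\xi,\xi_n-\xi)\le o(1)\,\cE_n(\xi_n-\xi)^{1/2},\]
so $\xi_n\to\xi$ in $L^2$. With $P_s=e^{-s\cL_n}$, \eqref{HK} gives
\[\|\xi_n-\xi\|_\infty\le s\|\cL_n\xi_n\|_\infty+Cs^{-N/(2\sigma)}\|\xi_n-\xi\|_2+\|P_s\xi-\xi\|_\infty .\]
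The last term tends to $0$ with $s$, uniformly in $n$, by \eqref{HK} and $P_s1=1$. Hence $\xi_n\to\xi$ and $\cL_n\xi_n\to\cL_\infty\xi$ uniformly.

\smallskip
\noindent\textsc{The barrier.} Let $\Phi$ be the cut-off of $B_{1/16}(e)$ for $\cL_n$. Let $\chi\ge0$ be Lipschitz, with $\chi=0$ in $D$ and $\chi=1$ outside $B_{3/4}(e)$. For small $\delta>0$ put
\[\psi=\Theta^mt^{pm}\xi_n\pm\Big(\frac\delta4-\delta\big(t-\tfrac12\big)\Phi+K_n\chi\Big).\]
For large $n$ and large $K_n$, we have $\pm(\psi-W_n)\ge\delta/8$ outside $\Omega$, and also in $\Omega$ at $t=1/2$. Thus $\psi$ is a barrier in $\Omega\times[1/2,1]$. The left-hand side of \eqref{bar} is at least $\pm Q$, where
\[Q=\partial_tv+\eps_n\Big(\cL_n\psi+\int_{D^c}(\psi-W_n)(y,t)J_n(x,y)\,dy\Big).\]
The two terms in $Q$ that contain $K_n$ cancel, because $\cL_n\chi=-\int_{D^c}\chi J_n\,dy$ in $\Omega$. In $\Omega$ we also have $\partial_tv=\partial_tV+O(\delta)+o(1)$ and
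\[\Theta^mt^{pm}\Big(\cL_n\xi_n+\int_{D^c}\xi_nJ_n\,dy\Big)=\cL_\infty(V^m\one_D)+o(1).\]
If $m<m_1$, then $\cL_\infty(V^m\one_D)-E=\cL_\infty V^m=-\kappa(\Theta)t^{p-1}|x|^{-\gamma}$. If $m\ge m_1$, the term $\cL_\infty(V^m\one_D)$ is multiplied by $\eps_n\to0$. In every case, \eqref{far} gives
\[\pm Q\ge\pm(p\Theta-\kappa(\Theta))\,t^{p-1}|x|^{-\gamma}-C\delta-o(1).\]
By \eqref{absurd}, this is positive for $\delta$ small and $n$ large. Lemma~\ref{kato}(ii) yields $\pm(W_n-\psi)\le0$ in $\Omega$ at $t=1$. Hence
\[\pm\big(W_n(x,1)-V(x,1)^m\big)\le-\delta/4+o(1)\quad\text{in }B_{1/16}(e).\]
This contradicts $W_n(x_n/R_n,1)\to\Theta^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
The convergence in $L^1$ and $L^\infty$ is \eqref{bulkB}. Since $F\asymp b$, convergence in relative error implies \eqref{tail}, by Theorem~\ref{T2}. Conversely, assume \eqref{tail}. Letting $k\to\infty$ with $x$ fixed, Proposition~\ref{const} and \eqref{bulkB} show that
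\[F(x)/b(x)\to\Theta_*\quad\text{as }|x|\to\infty .\]
Hence $u_k(x,1)/F(x)\to1$ as $k,|x|\to\infty$. By \eqref{bulkB}, the quotient also tends to $1$ uniformly on compact sets as $k\to\infty$. Undoing the scaling finishes the proof.
\end{proof}

In particular, for $m=m_1$,
\[F(x)\sim\Big((1-m)^2\,|\mathbb S^{N-1}|\,\frac{\log|x|}{|x|^\sigma}\Big)^{1/(1-m)}\quad\text{as }|x|\to\infty .\]

\appendix
\section*{Appendix: Cut-off functions and Kato inequalities}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\begin{proof}[Proof of Lemma~\ref{cut}]
By translation and scaling we may assume that the ball is $B_1$.

\smallskip
\noindent\textsc{An auxiliary function.} Given a ball $B=B_\rho(x_1)$, let $s=\eps\rho^\sigma$ and
\[\Psi=\frac1s\int_0^sP_t\one_{B_{\rho/2}(x_1)}\,dt .\]
Then $0\le\Psi\le1$ and $|\cL\Psi|\le1/s$. By \eqref{HK} there is $q\in(0,1)$, independent of the small number $\eps$, such that $\Psi\ge2(1-q)$ in $B_{\rho/4}(x_1)$. Also $\Psi\le C\eps$ outside $B$. Fix $\eps$ with $C\eps\le1-q$. Then $\Xi=2-q-\Psi$ is positive and
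\begin{equation}\label{Xi}
\Xi\ge1\ \text{ outside }B,\qquad\Xi\le q\ \text{ in }B_{\rho/4}(x_1),\qquad|\cL\Xi|\le C\rho^{-\sigma}.
\end{equation}

\smallskip
\noindent\textsc{A variational problem.} Let $\chi=\one_{B_{3/2}}$, and let $\Phi$ minimize
\[\tfrac12\cE(\zeta)+K\|\zeta-\chi\|_1\qquad\text{over }H^{\sigma/2}\cap L^1 .\]
Truncation to $[0,1]$ does not increase this functional, so the direct method gives a minimizer with $0\le\Phi\le1$. Minimality implies $|\cE(\Phi,\zeta)|\le K\|\zeta\|_1$. Thus $\cL\Phi$ is a function and $|\cL\Phi|\le K$. Taking one-sided derivatives of the functional, and using the density of $H^{\sigma/2}\cap L^1$ in $L^1$, we find
\[\cL\Phi=-K\operatorname{sign}(\Phi-\chi)\quad\text{a.e.\ in }\{\Phi\ne\chi\}.\]

\smallskip
\noindent\textsc{The support.} Let $\rho_j=\rho_0q^{j/(2\sigma)}$, with $\rho_0$ such that $\sum_{j\ge0}\rho_j=1/4$. Put $d_0=3/2$ and $d_{j+1}=d_j+2\rho_j<2$. We claim that, if $K=K(N,\sigma,\Lambda)$ is large,
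\[\Phi\le q^j\quad\text{in }\{|x|>d_j\},\qquad j\ge0 .\]
This is clear for $j=0$. Suppose that it holds up to $j$. Take $|x_1|>d_{j+1}$ and $B=B_{\rho_j}(x_1)$, with $\Xi$ as in \eqref{Xi}. Since $\Phi\le q^j\Xi$ in $\{|x|>d_j\}\setminus B$, the function $\zeta=(\Phi-q^j\Xi)_+\one_B$ belongs to $H^{\sigma/2}$. Where $\zeta>0$ we have $\Phi>0=\chi$, so $\cL\Phi=-K$. Therefore
\[-\int\zeta(x)\int_{|y|\le d_j}\Phi(y)J(x,y)\,dydx\le\cE(\Phi-q^j\Xi,\zeta)\le(-K+Cq^j\rho_j^{-\sigma})\int\zeta .\]
For $x\in B$ and $i\le j$, the distance from $x$ to $B_{d_i}$ is at least $\rho_i$. Splitting $B_{d_j}$ into $B_{d_0}$ and the annuli $B_{d_i}\setminus B_{d_{i-1}}$, we bound the inner integral by $C\sum_iq^{i-1}\rho_i^{-\sigma}\le C$. Since also $q^j\rho_j^{-\sigma}\le C$, we get $\zeta=0$ for large $K$. Thus $\Phi\le q^{j+1}$ in $B_{\rho_j/4}(x_1)$, which proves the claim.

It follows that $\Phi=0$ outside $B_2$. The same argument, applied to $1-\Phi$ in the balls $\{|x|<3-d_j\}$, gives $\Phi=1$ in $B_1$. Finally, $\cL\Phi(x)=-\int\Phi(y)J(x,y)\,dy$ for $|x|\ge3$, which gives the remaining bounds.
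\end{proof}

\begin{proof}[Proof of Lemma~\ref{kato}]
\textsc{A chain rule inequality.} Let $z=z(x)$ have finite energy, let $\phi$ be $1$ or a cut-off, and let $S$ be bounded, Lipschitz and nondecreasing. Assume that $\zeta(t)=\phi\,S(w(t)-z)$ vanishes outside a set of uniformly bounded measure, so that $\zeta\in L^2_{\rm loc}(H^{\sigma/2})$. Let $G(x,\cdot)$ be a primitive of $S(\varphi(\cdot)-z(x))$ with $\phi\,G(\cdot,u)$ integrable. By convexity and \eqref{weak},
\[\int\phi\,\big(G(x,u(t))-G(x,u(t-h))\big)\le\int(u(t)-u(t-h))\zeta(t)=-\int_{t-h}^t\cE(w(s),\zeta(t))\,ds .\]
Dividing by $h$ and letting $h\to0$, we obtain
\begin{equation}\label{chain}
\frac d{dt}\int\phi\,G(x,u)\le-\cE(w,\zeta).
\end{equation}
The left-hand integral may be restricted to any fixed set outside which $\zeta$ vanishes. The choice $z=0$, $\phi=1$, $S(q)=\min\{(q-\eps)_+,K\}$, with $K$ large and $\eps\to0$, proves the energy estimate in (iv).

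From now on $S_\eps(q)=\min\{(q-\eps)_+/\eps,1\}$, which increases to $\one_{(0,\infty)}$ as $\eps\downarrow0$. The integrand of $\cE(Z,S_\eps(Z))$ is nonnegative. Keeping only the pairs of points where $Z$ has different signs, we get
\begin{equation}\label{good}
\cE(Z,S_\eps(Z))\ge\int S_\eps(Z)\,\cR[-Z].
\end{equation}

\smallskip
\noindent\textsc{Proof of} (i). Use \eqref{chain} in $\Omega$, with $z=\psi$, $\phi=1$, $S(q)=\pm S_\eps(\pm q)$ and $G(x,v(x))=0$. With $Z=\pm(w-\psi)$, the right-hand side is
\[-\cE(Z,S_\eps(Z))\mp\int_\Omega S_\eps(Z)\,\cL\psi .\]
As $\eps\to0$, $G(x,u)\to(\pm(u-v))_+$. We conclude by \eqref{good} and monotone convergence.

\smallskip
\noindent\textsc{Doubling the time variable.} Suppose that $Y(t,s)$ is continuous and that $(\partial_t+\partial_s)Y\le-H$ near the diagonal, with $H$ locally bounded below. Test with $\eta(t)\varrho_\delta(t-s)$, where $\eta\ge0$ and $\varrho_\delta$ is a mollifier. Fatou's lemma gives
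\begin{equation}\label{diag}
\frac d{dt}Y(t,t)\le-\liminf_{s\to t}H(t,s).
\end{equation}

\smallskip
\noindent\textsc{Proof of} (ii). Let $Y(t,s)=\int_\Omega(\pm(u(t)-v(s)))_+$. We use (i) in the variable $t$ and differentiate directly in $s$. This gives $(\partial_t+\partial_s)Y\le-H$, with
\[H(t,s)=\int_{\Omega\cap\{\pm(u(t)-v(s))>0\}}\Big(\pm(\partial_tv+\cL\psi)(s)+\cR[\pm(\psi(s)-w(t))]\Big).\]
The integrand is bounded below. The domain is contained in $\Omega$ if $\Omega$ is bounded, and otherwise in $\{u(t)>\inf v\}$, so it has uniformly bounded measure. By Fatou's lemma and \eqref{bar}, the negative part of the integrand tends to $0$ a.e.\ as $s\to t$. Hence $\liminf_{s\to t}H\ge0$ for a.e.\ $t$, and \eqref{diag} applies.

\smallskip
\noindent\textsc{Proof of} (iii) \textsc{and} (iv). Let $Z=w(t)-\tilde w(s)$. Apply \eqref{chain} to $u$ in the variable $t$, with $z=\tilde w(s)$ and $S=S_\eps$. Apply it also to $\tilde u$ in the variable $s$, with $z=w(t)$ and $S(q)=-S_\eps(-q)$. Adding,
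\[\partial_t\int\phi\,G_1+\partial_s\int\phi\,G_2\le-\cE(Z,\phi\,S_\eps(Z)),\]
where
\[G_1=\int_{\tilde u(s)}^{u(t)}S_\eps(\varphi(q)-\tilde w(s))\,dq,\qquad G_2=\int_{\tilde u(s)}^{u(t)}S_\eps(w(t)-\varphi(q))\,dq .\]
Both $G_1$ and $G_2$ increase to $(u(t)-\tilde u(s))_+$ as $\eps\downarrow0$.

For $\phi=1$, \eqref{good} lets us take $H=\int_{\{Z>0\}}\cR[-Z]$. This is lower semicontinuous in $(t,s)$, by continuity in $L^1$ and Fatou's lemma. Then \eqref{diag} gives (iii).

For $\phi=\Phi$, let $\widehat S_\eps(q)=\int_0^qS_\eps$. The convexity of $\widehat S_\eps$ gives
\[\cE(Z,\Phi S_\eps(Z))\ge\cE(\widehat S_\eps(Z),\Phi)\ge-\int Z_+|\cL\Phi| .\]
The last integral is continuous in $(t,s)$, and \eqref{diag} gives the first inequality in (iv).
\end{proof}

\end{document}
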